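\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\title{Admissible orders of loop and quasigroup identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which sets of integers can answer the question ``for which orders does
this identity have a model?'' Let $S$ be a multiplicatively closed set
containing $1$ but not $2$, $3$, $4$. Using Latin squares that encode
computations, we prove that $S$ is the spectrum of a single two-variable
quasigroup identity whenever it is recognizable in nondeterministic time
$o(n^2)$. Time $O(n^2)$ is necessary. Similarly, every set of integers $n\ge 5$
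that is closed under multiples and recognizable in time $o(n^2)$ is the set of
orders of the nonassociative loops satisfying a single weak associative law. We
give exact characterizations for systems of identities, and we show that the
existence of finite models is undecidable in both settings.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{quasigroup} is a nonempty set with a multiplication whose table is a
Latin square. If it has a neutral element $1$, it is a \emph{loop}. A
\emph{word} is built from variables by multiplication alone, and an
\emph{identity} is an equation between two words. The \emph{spectrum} of an
identity is the set of orders of the finite quasigroups satisfying it.

A \emph{weak associative law} \cite{Kunen} is an identity whose sides are two
bracketings of the same string. The Moufang, Bol and alternative laws are
examples, and so is the Jordan identity $(xx)(yx)=((xx)y)x$. Such a law holds in
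all groups, so the orders of interest are the \emph{admissible} ones, those of
the nonassociative loops satisfying it.

Spectra and admissible orders are usually determined one identity at a time.
Kinyon, Pula and Vojt\v{e}chovsk\'y \cite{KPV} proved that a nonassociative
commutative loop of order $n$ satisfies the Jordan identity for precisely those
$n\ge 6$ that differ from $9$. See \cite{CheinRajah} for Moufang loops, and
\cite{Bennett,Stein} for spectra of two-variable identities, a classical subject
in design theory. The main general result there comes from Wilson's theory
\cite{Wilson}: the orders of the \emph{idempotent} models of a two-variable
identity form an eventually periodic set.

We ask which answers are possible at all. Direct products show that a spectrum
is multiplicatively closed, and that multiples of admissible orders are
admissible. No $n\le 4$ is admissible. Also, membership can be certified by
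exhibiting a multiplication table. We measure the cost of a certificate by
nondeterministic time on a random access machine (see \S\ref{sec:order}), as a
function of $n$ itself rather than of the number of its digits. These easy
restrictions turn out to be almost the only ones.

\begin{theorem}\label{thm:spectrum}
Let $S$ be a multiplicatively closed set of positive integers containing $1$ but
none of $2$, $3$, $4$.
\begin{enumerate}
\item[(i)] If $S$ is recognizable in time $o(n^2)$, then $S$ is the spectrum of
a single identity $u(x,y)=v(x,y)$.
\item[(ii)] If $S$ is the spectrum of an identity $u(x,y)=v(x,y)$, then $S$ is
recognizable in time $O(n^2)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:weak}
Let $A\subseteq\{5,6,\dots\}$ be closed under multiples and recognizable in time
$o(n^2)$. Then there is a weak associative law whose set of admissible orders is
$A$.
\end{theorem}

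For instance, some two-variable identity has quasigroup models exactly in the
orders $1,10,100,\dots$, so Wilson's periodicity fails without idempotence. It
was observed in \cite{KPV} that infinitely many inadmissible orders for Jordan
loops would force infinitely many Fermat primes. By Theorem \ref{thm:weak},
there really is a weak associative law whose inadmissible orders $n\ge 5$ are
exactly the Fermat primes.

One variable does not suffice in Theorem \ref{thm:spectrum}, since one-variable
identities hold in all idempotent quasigroups. Some restriction on small orders
is needed as well. The two-variable identities of the quasigroup of order $2$
hold in all Steiner loops, so a two-variable spectrum containing $2$ contains
every $n\equiv 2,4 \pmod 6$.

For systems of identities we obtain exact statements.

\begin{theorem}\label{thm:exact}
Let $A$ be a set of positive integers, and let $S$ be as in the first sentence
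of Theorem \ref{thm:spectrum}.
\begin{enumerate}
\item[(i)] $A$ is the set of admissible orders of some set of weak associative
laws if and only if $A$ is closed under multiples and contains no $n\le 4$.
\item[(ii)] $S$ is the spectrum of some set of two-variable identities.
\item[(iii)] $S$ is the spectrum of a finite set of two-variable identities in
finitely many quasigroup operations if and only if $S$ is recognizable in time
$O(n^2)$.
\end{enumerate}
\end{theorem}

It also follows that no algorithm decides whether a two-variable identity has a
nontrivial finite quasigroup model, or whether a weak associative law has an
admissible order (Corollary \ref{cor:undecidable}).

The closest earlier results concern algebras that are not quasigroups. Gr\"atzer
\cite{Gratzer} realized every multiplicative monoid of positive integers as the
spectrum of a variety, and Froemke and Quackenbush \cite{FQ} did so with
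groupoids. McKenzie \cite{McKenzie} realized the multiplicative closure of any
first-order spectrum by an identity in a suitable signature, and proved that the
existence of a nontrivial finite model of a groupoid identity is undecidable.
With two variables that problem is trivial for groupoids, as such a model always
exists \cite{Austin}. For loops, Evans \cite{Evans} studied varieties without
nontrivial finite members. Pigozzi \cite{Pigozzi} interpreted arbitrary
varieties in varieties of quasigroups, but his construction enlarges finite
algebras and so does not preserve their orders.

From \cite{FQ,McKenzie} we take the idea of using a discriminator-like operation
to turn sentences into identities. Our task is to produce that operation, and a
computation, inside one Latin square of exactly the prescribed order, and then
to control the result by one identity with only two variables.

In \S\ref{sec:small} and \S\ref{sec:large} we construct the loops, first of
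small and then of large order. In \S\ref{sec:marked} we show that fixed words
can test equality in all of them. In \S\ref{sec:order} we write down a sentence
that forces the order of a loop to lie in a given set. We replace the sentence
by identities in \S\ref{sec:identities}, by a single identity in
\S\ref{sec:single}, and by a weak associative law in \S\ref{sec:weak}. Finally,
\S\ref{sec:further} contains the proof of Theorem \ref{thm:exact}, some
consequences, and open problems.

\section{Small orders}\label{sec:small}

Call a nontrivial loop \emph{rigid} if it has no proper nontrivial subloop and
no nonidentity automorphism. A rigid loop of order at least $5$ is not a group.

We need Ryser's theorem \cite{Ryser}: an $r\times r$ array on $n$ symbols, with
no repetition in any row or column, extends to a Latin square of order $n$ if
and only if each symbol occurs in it at least $2r-n$ times.

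\begin{proposition}\label{prp:rigid}
For every $n\ge 5$ there is a rigid loop of order $n$ with an element $c$ such
that $cc\ne 1\ne c(cc)$.
\end{proposition}

\begin{proof}
Let $t=\lfloor n/2\rfloor$ and $r=t+1$. The elements are $1$, the set
$T=\{a_i: i\in\mathbb Z_t\}$, and a set $O$ consisting of $o_1,\dots,o_{t-1}$
and, when $n$ is odd, one more element $o$. Fill the $r\times r$ corner indexed
by $\{1\}\cup T$ so that $1$ is neutral and
\[
 a_ia_i=a_{i+1},\qquad a_ia_{i+j}=o_j\quad(0<j<t).
\]
Then change the value of $a_0a_1$ to $z$, where $z=1$ for even $n$ and $z=o$ for
odd $n$. We have $2r-n=2$ for even $n$ and $2r-n=1$ for odd $n$, so Ryser's
theorem applies. Labeling the new rows and columns by their first entries, we
obtain a loop. The element $c=a_1$ satisfies $cc=a_2$ and $c(cc)=o_1$.

A symbol occurring $N$ times in the corner occurs $N+n-2r$ times in the block
$O\times O$. In particular, $1$ does not occur there, so for $x\in O$ the
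solution of $yx=1$ lies in $T$. A nontrivial subloop therefore meets $T$, and it
contains $T$ by squaring. Having more than $n/2$ elements, it is the whole loop.

The fixed points of an automorphism $\alpha$ form a subloop, so it remains to
find a fixed point other than $1$. As $T$ is a cycle of the squaring map, either
$\alpha T=T$, or $n$ is odd and $\alpha$ exchanges $T$ and $O$. For odd $n$,
each $a_i$ occurs twice in $O\times O$, while $o$ occurs once in $T\times T$.
Hence $\alpha T=T$. If $t\ge 3$, then $z$ is the only symbol outside $T$ that
occurs exactly once in $T\times T$, and so $\alpha$ fixes $a_0$. If $t=2$, then
the $2\times 2$ block $O\times O$ contains $a_0$ and $a_1$ twice each. Both
elements of $O$ then have the same square, which $\alpha$ fixes.
\end{proof}

The next lemma belongs to the theory of quasiprimal algebras
\cite[Chapter IV]{BS}. We include a short proof.

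\begin{lemma}\label{lem:interpolate}
Let $P_1,\dots,P_r$ be finite rigid loops of distinct orders at least $5$, and
let $f_i:P_i^k\to P_i$ satisfy $f_i(1,\dots,1)=1$. Then there is a word that
induces $f_i$ on $P_i$ for every $i$.
\end{lemma}

\begin{proof}
Form a direct product with one factor $P_i$ for each pair $p=(i,a)$, where
$(1,\dots,1)\ne a\in P_i^k$. The words induce a subloop $F$ of this finite
product, and $F$ projects onto each factor. Let $N_q$ be the kernel of the
projection to the coordinate $q$, and fix $p\ne q$. If $N_q$ projected trivially
to the coordinate $p$, there would be a surjective homomorphism between the two
factors carrying the tuple of $q$ to that of $p$. Rigidity excludes this. So
$N_q$ projects onto the coordinate $p$.

If normal subloops $N$, $N'$ of $F$ both project onto the coordinate $p$, then
so does $N\cap N'$. Indeed, choose $x\in N$, $y\in N'$, $z\in F$ that do not
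associate in that coordinate. The solution $w$ of $(xy)z=(x(yz))w$ lies in
$N\cap N'$ and has a nontrivial projection. Thus $\bigcap_{q\ne p}N_q$ projects
onto the coordinate $p$ for every $p$, and $F$ is the whole product.
\end{proof}

\section{Large orders}\label{sec:large}

We use the following theorem of Barber, K\"uhn, Lo, Osthus and Taylor
\cite[Theorem 1.2(i)]{BKLOT}, which relies on work of Bowditch and Dukes
\cite{BD}. For large $N$, a tripartite graph with classes of size $N$ decomposes
into triangles, provided every vertex has the same number of neighbors in each
of the other two classes and this number is at least $0.97N$.

\begin{lemma}\label{lem:complete}
Let $n$ be large. Suppose that in a partial Latin square of order $n$, row $1$
and column $1$ are full, the symbol $1$ occurs $n$ times, and every other row,
column and symbol is used at most $n/50$ times. Then the square can be
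completed.
\end{lemma}

\begin{proof}
View the entries as edge-disjoint triangles in $K_{n,n,n}$ and delete their
edges. The three vertices named $1$ become isolated. Remove them and apply the
theorem with $N=n-1$.
\end{proof}

We now show that arbitrary functions on a positive fraction of the elements can
be stored in a loop and read back by fixed words.

\begin{proposition}\label{prp:store}
For every $k\ge 1$ there are words $F_1,\dots,F_k$ in three variables with the
following property. Let $Q$ be a set of sufficiently large size $n$, and let
$m=\lfloor n/(2000k)\rfloor$. Then there are an $m$-subset $D\subseteq Q$,
elements $1,c\in D$, and an injection $x\mapsto(\kappa x,\lambda x)$ of $Q$ into
$D^2$, such that for any $f_1,\dots,f_k:D^2\to Q$ there is a loop on $Q$ with
neutral element $1$ in which
\begin{enumerate}
\item[(i)] $xx=\kappa x$ and $x(xx)=\lambda x$ for all $x$,
\item[(ii)] $\kappa x\ne 1$, $\lambda x\ne 1$ and $\lambda\kappa x=c$ for all
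$x\ne 1$,
\item[(iii)] $F_j(u,v,c)=f_j(u,v)$ for all $u,v\in D$ and all $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $q=\lceil\sqrt n\,\rceil+2$. Choose an element $1$, disjoint $q$-subsets
$C$, $\Lambda$ of $Q\setminus\{1\}$, an element $c\in\Lambda$, and an $m$-set
$D\supseteq\{1\}\cup C\cup\Lambda$. Put $\kappa 1=\lambda 1=1$. On $C$, let
$\kappa$ be a permutation without fixed points, and let $\lambda$ be constantly
$c$. Give the remaining elements $x$ distinct pairs
$(\kappa x,\lambda x)\in C\times\Lambda$ with $\lambda x\notin\{c,x\}$. This is
possible since $q(q-2)\ge n$. Then (ii) holds.

Choose disjoint $m$-subsets $B_0,\dots,B_{2k}$ of $Q\setminus D$ and bijections
$\beta_i:D\to B_i$. Put $d_i=\beta_i(1)$ and $B=B_1\cup\dots\cup B_{2k}$. The
cells of $B_0\times B$ are \emph{reserved}. We fill in the table in four steps.
The \emph{load} is the largest number of uses of a row, column or symbol other
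than $1$.

\emph{Step 1.} Make $1$ neutral, and set
\begin{gather*}
 xx=\kappa x,\qquad x\cdot\kappa x=\lambda x\qquad(x\ne 1),\\
 ud_i=\beta_i(u)\qquad(u\in D,\ 0\le i\le 2k),\\
 (\kappa c)c=d_0,\qquad d_ic=d_{i+1}\qquad(0\le i<2k).
\end{gather*}
The first line creates no repetition, because $x$, $\kappa x$, $\lambda x$ are
distinct for $x\ne1$, and $\lambda$ maps each fiber of $\kappa$ injectively into
$\Lambda$. The other two lines put symbols from the sets $B_i$ into the columns
$d_i$ and $c$, which are not in $C$, and they create no repetition either. The
load is at most $2m$. No reserved cell is filled, and every filled cell lies on
the diagonal or in a row or column from $D$. Each $d_i$ is now the value of a
fixed word in $c$.

\emph{Step 2.} Identify $Q$ with $\mathbb Z_n$ in any way, and let $M=32km$. For
$z\ne 1$ consider the cells $(z+i,z+2i)$, $1\le i\le M$. They are off the
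diagonal and lie in distinct rows and columns. Different $z$ give different
cells. Discard those in a row from $D\cup B_0$, in a column from $D\cup B$, or
in a row or column that received $z$ in Step 1. At most $(2k+7)m$ cells are
discarded. Write $z$ in the others, and call them the \emph{spare cells} of $z$.
The load is now at most $M+2m$.

\emph{Step 3.} Each row and column other than $1$ has more than $n/2$ cells that
are neither filled nor reserved. By Hall's theorem, we can write $1$ in one such
cell in each of these rows and columns. These $n-1$ cells are the spare cells of
$1$.

\emph{Step 4.} For each triple $(j,u,v)$ in turn, choose a spare cell $(a,b)$ of
$f_j(u,v)$, and set
\[
 \beta_0(u)\,\beta_{2j-1}(v)=a,\qquad \beta_0(u)\,\beta_{2j}(v)=b.
\]
Note that $a$, $b$, $1$ are distinct. We require that neither $a$ nor $b$ is
already present in the row or column where it is to be written, and that neither
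has already been written $m$ times in this step. The row contains at most
$(2k+3)m$ symbols and each of the two columns at most $4m$, since they were
avoided in Step 2. At most $2km$ symbols have been written $m$ times. So at most
$(4k+7)m$ values are excluded for each of $a$ and $b$. There are at least
$M-(2k+7)m>2(4k+7)m$ spare cells, in distinct rows and columns, so a choice is
possible.

The final load is at most $37km<n/50$, and Lemma \ref{lem:complete} completes
the table. Condition (iii) holds with
$F_j(u,v,c)=\bigl((ud_0)(vd_{2j-1})\bigr)\bigl((ud_0)(vd_{2j})\bigr)$.
\end{proof}

\section{Marked classes}\label{sec:marked}

A class $\K$ of finite loops is \emph{marked} by words $\eps(x)$ and $E(x,y,z)$
if every member has an element $c$ with $cc\ne 1\ne c(cc)$ such that
\[
 \eps(x)=\begin{cases}c&\text{if }x\ne 1,\\ 1&\text{if }x=1,\end{cases}
 \qquad
 E(x,y,z)=\begin{cases}z&\text{if }x=y,\\ 1&\text{if }x\ne y.\end{cases}
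\]
The elements $1$, $c$, $cc$, $c(cc)$ are then distinct. No member is a group,
since in a group $\eps(c^{-1})=\eps(c)^{-1}$ would give $cc=1$. A word
\emph{vanishes} on $\K$ if it is identically $1$ in every member.

The following words will be used throughout:
\[
 x\vee y=\eps(\eps(x)\eps(y)),\qquad
 \gamma(x)=E(x,\eps(x)\eps(x),x),\qquad
 \nu(x)=\gamma(\eps(x)).
\]
In $\K$, we have $x\vee y=c$ unless $x=y=1$. Also $\gamma(c)=1$ and
$\gamma(cc)=cc$, so $\nu$ vanishes on $\K$. Let $\delta(x,y)$ be the word
obtained from $\nu(y)$ by changing its first letter to $x$. Since $x$ occurs
once, $x\mapsto\delta(x,y)$ is a bijection in every quasigroup. In particular,
\begin{equation}\label{eq:delta}
 \delta(x,y)=\nu(y)\quad\text{if and only if}\quad x=y.
\end{equation}
In every loop, $\delta(x,1)=x$.

Call a loop from Proposition \ref{prp:store} \emph{standard} if $k\ge 4$ and
\begin{gather*}
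 f_1(u,v)=\begin{cases}1&\text{if }u=v,\\ c&\text{otherwise,}\end{cases}\qquad
 f_2(u,v)=\begin{cases}v&\text{if }u=1,\\ 1&\text{otherwise,}\end{cases}\\
 f_3(\kappa x,\lambda x)=x,\qquad f_4(\kappa x,\lambda x)=\sigma(x),
\end{gather*}
where $\sigma$ is a permutation of $Q$ with a single cycle.

\begin{proposition}\label{prp:marked}
Fix $k$ and $n_0$. Let $\mathcal L$ be a class of standard loops of orders at
least $n_0$, and let $\mathcal P$ be a set of loops from Proposition
\ref{prp:rigid} of distinct orders less than $n_0$. Then
$\mathcal L\cup\mathcal P$ is marked, and none of its members has a proper
nontrivial subloop.
\end{proposition}

\begin{proof}
We first mark $\mathcal L$. Let $\eps(x)$ be the word for $\lambda\kappa x$. The
element $w=f_1(\kappa x,\kappa y)f_1(\lambda x,\lambda y)$ lies in
$\{1,c,cc\}\subseteq D$, and it equals $1$ exactly when $x=y$. Hence
$f_3(f_2(w,\kappa z),f_2(w,\lambda z))$ takes the values required of
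$E(x,y,z)$. It is a word in $x,y,z,c$, and we replace $c$ by $(x\vee y)\vee z$.
This changes nothing unless $x=y=z=1$, when every word has the value $1$.

In the same way, $f_4$ yields words $w_i(x)$ with $w_i(x)=\sigma^i(c)$ for
$x\ne 1$. So every $x\ne 1$ generates the whole loop.

Now let $P\in\mathcal P$ and $1\ne a\in P$. There are $i<j<n_0$ with
$w_i(a)=w_j(a)$ in $P$. The three words
\[
 \nu(x),\qquad E(w_i(x),w_j(x),x),\qquad \delta\bigl(E(w_i(x),w_i(x),x),x\bigr)
\]
vanish on $\mathcal L$. If the first two equal $1$ at $a$, then the third equals
$\delta(1,a)\ne\nu(a)=1$. So one of them, say $\alpha$, satisfies
$\alpha(a)\ne 1$ in $P$.

Let $p\ne(1,\dots,1)$ be a tuple in $P$ and let $b\in P$. By Lemma
\ref{lem:interpolate}, there is a word $g$ that equals $a$ at $p$ and equals $1$
at all other tuples in all members of $\mathcal P$. There is also a word $h$
with $h(\alpha(a))=b$ in $P$. The word $h(\alpha(g))$ equals $b$ at $p$ and
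equals $1$ everywhere else in $\mathcal L\cup\mathcal P$. Multiplying $\eps$ and
$E$ by words of this kind, we correct their values on $\mathcal P$ one at a time
without changing them on $\mathcal L$.
\end{proof}

\section{Recognizing the order}\label{sec:order}

A \emph{machine} has a finite program, finitely many registers, and memory cells
indexed by the nonnegative integers. Registers and cells hold nonnegative
integers. In one step the machine can set a register to a constant, to the sum
or product of two registers, or to a guessed value. It can instead load from or
store to the cell addressed by a register, branch on a comparison of two
registers, or accept. On input $n$, the first register holds $n$ and everything
else is $0$.

A set $A$ is \emph{recognizable in time $T$} if there are a machine and a
constant $b$ with two properties. First, the machine has an accepting run on
input $n$ exactly when $n\in A$. Second, for each $n\in A$ with $n\ge 2$, some
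accepting run takes at most $T(n)$ steps and uses only numbers below $n^b$.

Theorem \ref{thm:spectrum}(ii) is now immediate. The machine guesses a table,
checks that it is a Latin square, and tests the identity on all $n^2$ pairs.

The next lemma is a version of Grandjean's logical description of
nondeterministic time \cite{Grandjean,GO}, from which we take the device of
sorting the visits to memory.

\begin{lemma}\label{lem:run}
Given a machine for $A$, its constant $b$, and an integer $h\ge 1$, there is a
quantifier-free formula $\Theta(x,y)$ in a constant $1$, unary operations
$\kappa,\lambda$ and binary operations $g_1,\dots,g_l$ with the following
properties.
\begin{enumerate}
\item[(i)] Every finite model of $\forall x\forall y\,\Theta$ has its size in
$A$.
\item[(ii)] Let $1\in D\subseteq Q$, where $|Q|=n$, $|D|=m$ is large and
$m^2\ge n$. Let $x\mapsto(\kappa x,\lambda x)$ be an injection $Q\to D^2$.
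Suppose that some accepting run on input $n$ takes fewer than $hm^2$ steps and
uses only numbers below $n^b$. Then there are $l$ functions $D^2\to Q$ such that
$\forall x\forall y\,\Theta$ holds whenever $g_1,\dots,g_l$ extend them.
\end{enumerate}
\end{lemma}

\begin{proof}
In the situation of (ii), any function on $Q$ can be written as
$g(\kappa x,\lambda x)$ with $g$ defined on $D^2$, and any constant as $g(1,1)$.
A subset of $Q$ or of $D^2$ can be written as the set where such a function
equals $1$. So we may freely use finitely many constants, functions and
predicates on $Q$ and on $D^2$, including a predicate for $D$. Below, $u$ and
$v$ range over $D$, and $\Theta$ asserts that all functions meant to take values
in $D$ do so. It has three parts.

\emph{Digits.} There are distinct $u_{\min},u_{\max}\in D$, an injection $s$
from $D\setminus\{u_{\max}\}$ to $D\setminus\{u_{\min}\}$, and a relation $<$ on
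$D$. We assert that $u<u$ and $u<u_{\min}$ never hold, and that for
$v\ne u_{\max}$,
\[
 u<s(v)\quad\text{if and only if}\quad u<v\text{ or }u=v.
\]
In a finite model, $s$ has no cycle, for on a cycle we would get $u<u$. So $s$
traces a single path through $D$, and we may regard $D$ as the set of digits in
base $m=|D|$, in their usual order. We assert that $m\ge h$.

Further functions give the two digits of $u+v$ and of $uv$. They are determined
by recursion on $v$, which takes two variables to state. Put $\ell=\max(3,2b)$.
By the schoolbook algorithms, the sum, product and order relations among
$\ell$-digit numbers are now quantifier-free conditions on their digits.

\emph{The run.} A \emph{time} is a number below $hm^2$. Its digits are $(i,u,v)$
with $i<h$. A function from times to $\ell$-digit numbers is given by $h\ell$
functions on $D^2$. A statement about all times $t$, which may also mention
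$t+1$, needs only the variables $u$, $v$.

Introduce such functions for the current instruction and for each register.
Introduce three more for the address $a(t)$ of the cell visited at time $t$, and
for its contents $p(t)$ before and $q(t)$ after the step. A step that does not
use memory is deemed to visit cell $0$ and leave it unchanged, and an accepting
machine idles. We assert that the machine starts correctly on some input $N$,
that every step obeys the program, and that the last instruction is to accept.

To check the memory, introduce a function $\pi$ from times to times, and assert
that the pairs $(a(\pi(t)),\pi(t))$ increase strictly in lexicographic order.
Then $\pi$ lists all times, sorted by address and then chronologically. Assert
that $p(\pi(0))=0$, and that $p(\pi(t+1))$ equals $q(\pi(t))$ if
$a(\pi(t+1))=a(\pi(t))$, and $0$ otherwise. Thus each visit to a cell finds what
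the previous visit left there. The run is therefore genuine, and $N\in A$.

\emph{Counting.} We assert that $N\le m^2$, and that two given maps $Q\to D^2$
and $D^2\to Q$ restrict to mutually inverse bijections between $Q$ and the
two-digit numbers below $N$.

Then $|Q|=N\in A$, which proves (i). For (ii), give all functions their intended
values, noting that $n^b\le m^\ell$.
\end{proof}

By a \emph{sentence} we mean a statement $\forall x\forall y\,\Psi$ that holds
in the trivial loop, where $\Psi$ is a Boolean combination of equations between
words in $x$, $y$ and $1$.

\begin{proposition}\label{prp:sentence}
Let $A\subseteq\{5,6,\dots\}$ be recognizable in time $o(n^2)$. Then there are a
marked class $\K$ whose set of orders is $A$, and a sentence $\Phi$ true in
$\K$, such that every nontrivial finite loop satisfying $\Phi$ has its order in
$A$. No member of $\K$ has a proper nontrivial subloop.
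\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:run} with $h=1$, and let $k=l+4$. In Proposition
\ref{prp:store}, $m$ grows linearly with $n$. So there is an $n_0$ such that
Proposition \ref{prp:store} and Lemma \ref{lem:run}(ii) apply to every $n\in A$
with $n\ge n_0$. For each such $n$, take a standard loop in which
$f_5,\dots,f_k$ are the $l$ functions provided by the lemma. For each smaller
$n\in A$, take a loop from Proposition \ref{prp:rigid}, and call the set of
these $\mathcal P$. The resulting class $\K$ is marked by Proposition
\ref{prp:marked}.

Obtain $\Theta(x,y,z)$ from $\Theta$ by writing $\kappa$, $\lambda$ as words and
$g_j(u,v)$ as $F_{j+4}(u,v,z)$. For $P\in\mathcal P$ and $p\in P$, choose a word
$w_p$ with $w_p(c)=p$ in $P$. Let $\Theta_P(z)$ say that the elements $w_p(z)$,
$p\in P$, are distinct and multiply as in $P$. Let $\Psi(x,y,z)$ say the
following: whenever $\Theta_P(z)$ holds, $y$ is one of the $w_p(z)$ with
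$p\in P$; and if no $\Theta_P(z)$ holds, then $\Theta(x,y,z)$ does.

Members of $\K$ have no proper nontrivial subloops, so they satisfy
$\forall x\forall y\,\Psi(x,y,c)$. Conversely, a finite loop that satisfies
$\forall x\forall y\,\Psi(x,y,z)$ for some $z$ has its order in $A$. We can
therefore let $\Phi$ state that for all $x\ne 1$ and all $y$,
\[
 \bigl(y=1\text{ or }\eps(y)=\eps(x)\bigr),\quad
 \Psi(x,y,\eps(x))\quad\text{and}\quad\Psi(1,y,\eps(x)).\qedhere
\]
\end{proof}

\section{From sentences to identities}\label{sec:identities}

The usual decomposition theory for discriminator varieties uses identities with
more than two variables. We get by with two, because we only need to decompose
the order of a loop, and because two values of $\eps$ can be packed into one
element.

\begin{proposition}\label{prp:identities}
Let $\K$ be a marked class and $\mathcal F$ a set of sentences true in $\K$.
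There is a set $\Sigma$ of two-variable identities of $\K$, finite if
$\mathcal F$ is, such that every finite quasigroup satisfying $\Sigma$ is a loop
whose order is a product of orders of nontrivial loops satisfying $\mathcal F$.
\end{proposition}

\begin{proof}
Put $\nu(x)y=y$ and $y\nu(x)=y$ in $\Sigma$. Every model is then a loop in which
$\nu(x)=1$, so we may use the constant $1$ as an abbreviation for $\nu(x)$.

An \emph{implication} has finitely many equations as hypotheses and one as
conclusion. Call it \emph{available} if it follows from finitely many
two-variable identities of $\K$. We claim that an implication true in $\K$ is
available if it has two variables, or if it has three variables of which two
occur only as arguments of $\eps$.

In the first case, $u=v\Rightarrow p=q$ follows from the identities $E(x,x,y)=y$
and $E(u,v,p)=E(u,v,q)$. Several hypotheses are handled by nesting $E$. For the
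second case, write $\eps$ for $\eps(w)$ and put
\[
 \eps_1(w)=E(w,\eps,\eps)\,E(w,\eps(\eps\eps),\eps),\qquad
 \eps_2(w)=E(w,\eps\eps,\eps)\,E(w,\eps(\eps\eps),\eps),
\]
where $\eps(\eps\eps)$ denotes the product $\eps\cdot(\eps\cdot\eps)$. In $\K$
these words take values in $\{1,c\}$. For $w=\eps(x)\cdot(\eps(y)\eps(y))$ they
satisfy the two-variable identities $\eps_1(w)=\eps(x)$ and
$\eps_2(w)=\eps(y)$. Replacing $\eps(x)$, $\eps(y)$ in the implication by
$\eps_1(w)$, $\eps_2(w)$, with $w$ a new variable, gives a two-variable
implication true in $\K$. Together with these two identities it yields the
original one. This proves the claim.

Define
\[
 x-a=E(\eps(a),1,x),\qquad x\wedge a=E(x-a,1,x).
\]
In $\K$, the pair $(x\wedge a,\,x-a)$ equals $(x,1)$ if $a\ne 1$, and $(1,x)$ if
$a=1$. Write $x\le a$ for the equation $\eps(x)-a=1$, and $x\perp a$ for
$\eps(x)\wedge a=1$. In $\K$, the former means that $a=1$ implies $x=1$, and the
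latter means that $x=1$ or $a=1$. The following statements are thus true in
$\K$, and available by the claim.
\begin{enumerate}
\item $xy\le x\vee y$.
\item If $x\le a$ and $y\le a$, then $x\vee y\le a$. If $x\perp a$ and
$y\perp a$, then $x\vee y\perp a$.
\item If $z\le x$ and $x\le a$, then $z\le a$. If $z\le x$ and $x\perp a$, then
$z\perp a$.
\item $z=(z\wedge a)(z-a)$, $\;z\wedge a\le a$, and $z-a\perp a$.
\item If $x\le a$ and $y\perp a$, then $x\perp y$.
\item If $x\perp y$, then $(xy)\wedge x=x$ and $(xy)-x=y$.
\item If $x\le a$ and $z-x\perp a$, then $z\wedge a=z\wedge x$.
\item $a\le a$ and $1\wedge a=a\wedge 1=1$. If $x\wedge a=1$, then $x\perp a$.
\end{enumerate}
Add to $\Sigma$ the identities needed for them.

Next, write each sentence of $\mathcal F$ as a conjunction of clauses
\begin{equation}\label{eq:clause}
 (u_1=v_1\text{ and }\dots\text{ and }u_s=v_s)\ \Rightarrow\
 (p_1=q_1\text{ or }\dots\text{ or }p_r=q_r).
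\end{equation}
Here $r\ge 1$, since the sentence holds in the trivial loop. Suppose that a loop
satisfies $\nu(x)=1$ and
\begin{equation}\label{eq:domain}
 x\wedge a=1\quad\text{if and only if}\quad x=1\text{ or }a=1.
\end{equation}
By \eqref{eq:delta}, the conclusion of \eqref{eq:clause} is equivalent in this
loop to the single equation
$\delta(p_1,q_1)\wedge\dots\wedge\delta(p_r,q_r)=1$, bracketed from the left.
This applies to the members of $\K$, so the resulting implications are
available. Add the identities needed for them to $\Sigma$ too.

Let $Q$ be a nontrivial finite model of $\Sigma$. If $Q$ satisfies
\eqref{eq:domain}, then it satisfies $\mathcal F$, and we are done. Otherwise,
by (8), there is an $a$ such that both
\[
 I=\{x: x\le a\}\quad\text{and}\quad J=\{y: y\perp a\}
\]
contain elements other than $1$. By (1)--(3), they are subloops. By (4), every
$z\in Q$ is a product $xy$ with $x\in I$ and $y\in J$. For any such
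factorization, (5) and (6) give $z\wedge x=x$ and $z-x=y$, and then (7) gives
$x=z\wedge a$. So the factorization is unique and $|Q|=|I||J|$. Both $I$ and $J$
are smaller models of $\Sigma$, and induction finishes the proof.
\end{proof}

\section{A single identity}\label{sec:single}

In a quasigroup there is no neutral element with which to separate the parts of
a long identity. We arrange for the identity to produce an idempotent first.

\begin{proposition}\label{prp:single}
Let $\K$ be a marked class and $\Sigma$ a finite nonempty set of two-variable
identities of $\K$. Then there is a single two-variable identity of $\K$ that
implies $\Sigma$ in every quasigroup.
\end{proposition}

\begin{proof}
Call a quasigroup \emph{pointed} if $\nu$ is constant on it and its value $e$
satisfies $ee=e$. In that case $\delta(x,y)=e$ exactly when $x=y$. Members of
$\K$ are pointed with $e=1$. Inside words, $e$ abbreviates $\nu(x)$. Call a word
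$w(x,y)$ \emph{flat} if $w(x,e)=w(e,y)=e$ holds in every pointed quasigroup.

For any word $w(x,y)$, the word
\[
 w^*(x,y)=\delta\bigl(\delta(w(x,y),w(x,e)),\ \delta(w(e,y),e)\bigr)
\]
is flat. Suppose that a particular pointed quasigroup satisfies
$w(x,e)=w(e,y)=e$. Then it satisfies $w^*=\delta(\delta(w,e),e)$, so $w^*=e$
exactly when $w=e$. If it is a loop, then $w^*=w$.

Let $R(x,y)=(x\wedge y)^*$, with $\wedge$ as in \S\ref{sec:identities}, and let
$\theta(x)=\gamma(\eps(x)\eps(x))$. In $\K$ we have $R(x,y)=x\wedge y$, and
$\theta(x)=cc$ for $x\ne 1$. So $\K$ satisfies
\begin{equation}\label{eq:key}
 R(x,\theta(x))=x.
\end{equation}

Consider a pointed quasigroup satisfying \eqref{eq:key}. As $R$ is flat,
$\theta(x)=e$ implies $x=e$. Put $G(x,y)=\delta(\eps(x)\eps(x),\eps(y))$. We
claim that $G(x,y)=e$ implies $x=y=e$. Indeed, $\eps(x)\eps(x)=\eps(y)$ gives
$\theta(x)=\nu(y)=e$, so $x=e$. Then $\eps(y)=e$, so $\theta(y)=e$ and $y=e$.

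For each identity $u=v$ of $\Sigma$, let $w=\delta(u,v)$ and take the three
words
\[
 w^*(x,y),\qquad w\bigl(R(x,\theta(y)),e\bigr),\qquad
 w\bigl(e,R(x,\theta(y))\bigr).
\]
They are flat and vanish on $\K$. Suppose all three are identically $e$ in a
pointed quasigroup satisfying \eqref{eq:key}. Setting $y=x$ in the last two
gives $w(x,e)=w(e,x)=e$. The first then gives $w=e$, that is, $u=v$.

Combine all these words by repeated use of $G$ into one word $M(x,y)$. It is
flat and vanishes on $\K$. By the claim, a pointed quasigroup satisfying
\eqref{eq:key} and $M(x,y)=e$ satisfies $\Sigma$.

Now put
\begin{gather*}
 H(x)=\delta\bigl(R(x,\theta(x)),x\bigr),\\
 U(x,y)=\nu(y)\,M(x,\delta(y,x)),\qquad
 V(x,y)=\nu(x)\,M(\nu(x),\delta(y,x)).
\end{gather*}
Let $\bar U=U(x,x)$, $\bar V=V(x,x)$ and $W=(H\bar V)\bar U$. Our identity is
\begin{equation}\label{eq:single}
 \bigl((H\bar V)\,U\bigr)\,W=(HV)\,\bar U.
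\end{equation}
It holds in $\K$, because $H$, $U$ and $V$ vanish there.

Let $Q$ be a quasigroup satisfying \eqref{eq:single}. Setting $y=x$ gives
$WW=W$, so all values of $W$ are idempotent. Let $e$ be one of them and set
$x=e$. Every word in $x$ alone takes the value $e$, so cancellation gives
$U(e,y)=V(e,y)$. The right factors of these two words agree, and therefore
$\nu(y)=e$ for all $y$. Thus $Q$ is pointed. Any idempotent $f$ satisfies
$f=\nu(f)=e$, so $W$ is identically $e$.

Since $M$ is flat, $V$ and $\bar U$ are identically $e$. Hence $(He)e=W=e$, so
$H=e$, which is \eqref{eq:key}. Now \eqref{eq:single} reads $(eU)e=e$. So $U=e$
and $M(x,\delta(y,x))=e$. For fixed $x$, the element $\delta(y,x)$ ranges over
all of $Q$. Hence $M$ is identically $e$, and $Q$ satisfies $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectrum}(i)]
Apply Propositions \ref{prp:sentence}, \ref{prp:identities} and
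\ref{prp:single} in turn, with $A=S\setminus\{1\}$. The resulting identity holds
in $\K$ and in the trivial loop, so its spectrum contains $S$. The order of any
finite model is a product of elements of $A$, and so lies in $S$.
\end{proof}

\section{Weak associative laws}\label{sec:weak}

To turn an identity into a weak associative law, we pad it with vanishing words.
Write $|w|$ for the number of letters in $w$.

\begin{lemma}\label{lem:lengths}
For every marked class there are vanishing words $\nu_1(x)$, $\nu_2(x)$ with
$|\nu_2|=|\nu_1|+1$.
\end{lemma}

\begin{proof}
The lengths of the vanishing words in $x$ are closed under addition, so it
suffices to show that their greatest common divisor $d$ is $1$. If $u(x)=v(x)$
holds in the class, then $\delta(u,v)$ vanishes and has length
$|u|+(|\nu|-1)|v|$. Hence $|u|\equiv|v|\pmod d$.

Let $z$ occur $j$ times in $E(x,y,z)$. The identity $E(x,xx,x)=E(x,xx,xx)$ gives
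$j\equiv 0\pmod d$. The identities $E(x,x,x)=x$ and $E(x,x,xx)=xx$ give
$j\equiv 1\pmod d$.
\end{proof}

\begin{proposition}\label{prp:weak}
Let $\K$ be a marked class and $\Sigma$ a set of two-variable identities of
$\K$. There is a set $\Sigma'$ of weak associative laws of $\K$, finite if
$\Sigma$ is, such that every finite nonassociative loop satisfying $\Sigma'$ has
a nontrivial quotient satisfying $\Sigma$.
\end{proposition}

\begin{proof}
For $i=1,2$ take the laws
\begin{gather*}
 (\nu_i(x)y)z=\nu_i(x)(yz),\qquad (y\nu_i(x))z=y(\nu_i(x)z),\\
 (yz)\nu_i(x)=y(z\nu_i(x)),\qquad \nu_i(xy)\,x=x\,\nu_i(yx).
\end{gather*}
The words $x'=x\nu_1(x)$ and $x''=\nu_2(x)$ are bracketings of the same string.
For each identity $u=v$ of $\Sigma$, take also
\begin{equation}\label{eq:pad}
 u(x',y')\,v(x'',y'')=u(x'',y'')\,v(x',y').
\end{equation}
All of these are weak associative laws. In a loop where $\nu_1$ and $\nu_2$
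vanish, \eqref{eq:pad} reduces to $u=v$ and the other laws hold trivially. In
particular, they all hold in $\K$.

Let $Q$ be a finite nonassociative loop satisfying these laws. By the first
three, the values of $\nu_1$ and $\nu_2$ lie in the nucleus of $Q$, that is,
they associate with all elements in all positions. So they generate a subgroup
$N$ of the nucleus, and $N\ne Q$. For fixed $x$, the product $xy$ ranges over
$Q$, so the fourth law gives $Nx\subseteq xN$, and hence $Nx=xN$. Therefore
$(xN)(yN)=(xy)N$ and $N$ is normal. The words $\nu_1$, $\nu_2$ vanish on $Q/N$,
which thus satisfies $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Apply Propositions \ref{prp:sentence}, \ref{prp:identities} and \ref{prp:weak}.
The members of $\K$ are nonassociative, so every $n\in A$ is admissible for the
finite set $\Sigma'$. Conversely, an admissible order is divisible by an element
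of $A$, and so lies in $A$.

Finally, rename the variables so that no two laws of $\Sigma'$ share one.
Multiply their left sides together, and multiply their right sides in the same
way. The result is a single weak associative law. It is equivalent to $\Sigma'$
in loops, as we see by setting the variables of all laws but one equal to $1$.
\end{proof}

\section{Systems of identities and decidability}\label{sec:further}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $A\subseteq\{5,6,\dots\}$ be arbitrary. Apply Proposition
\ref{prp:sentence} to the set of all $n\ge 5$, and let $\K$ consist of those
loops obtained whose order lies in $A$. For $n\ge 2$, let $X_n$ be the set of
values of the words in $x$ of depth at most $n$. These sets grow strictly with
the depth until they fill the subloop generated by $x$. So $X_n$ equals that
subloop or has more than $n$ elements. Let $\Phi_n$ be the sentence
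\[
 x=1,\quad\text{or}\quad |X_n|>n,\quad\text{or}\quad
 \bigl(|X_n|<n\text{ and }y\in X_n\bigr).
\]
It fails in every loop of order $n$. If $n\notin A$, then it holds in $\K$,
whose members are generated by any element other than $1$.

Apply Proposition \ref{prp:identities} to $\{\Phi_n: 2\le n\notin A\}$. For
$A=S\setminus\{1\}$ this proves (ii). When $A$ is closed under multiples,
Proposition \ref{prp:weak} then gives sufficiency in (i). Necessity was noted in
the introduction.

In (iii), necessity follows by guessing all the tables. For sufficiency, let
$A=S\setminus\{1\}$ be recognizable in time $Cn^2$. Use Proposition
\ref{prp:store} with $k=5$, so that $m=\lfloor n/10^4\rfloor$, and apply Lemma
\ref{lem:run} with $h$ so large that $hm^2>Cn^2$ for large $n$. For large
$n\in A$, put $l$ standard loop operations on the same set, with the same
$1,c,D,\kappa,\lambda$, the $j$th of them storing $g_j$ as its $f_5$. For small
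$n\in A$, let all $l$ operations be the same rigid loop.

The first operation gives a marked class. The proof of Proposition
\ref{prp:sentence} gives a sentence $\Phi$, now with each $g_j$ written as a
word in the $j$th operation. In the proof of Proposition \ref{prp:identities},
add the identities $1\circ y=y=y\circ 1$ and $x\circ y\le x\vee y$ for each
further operation $\circ$. Then $I$ and $J$ are closed under all operations, and
the rest of the argument is unchanged.
\end{proof}

The time bound in Theorem \ref{thm:spectrum} can always be met by passing to
powers. Hence two-variable quasigroup identities account, up to a change of
scale, for the spectra of all finite systems of identities.

\begin{corollary}
Let $S$ be the set of orders of the finite models of finitely many identities in
any finite signature. For all large $k$, the set $\{n^k: n\in S\}$ is the
spectrum of a two-variable quasigroup identity.
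\end{corollary}

\begin{proof}
By guessing tables, we recognize $S$ in time $O(n^r)$ for some $r$. For
$k\ge\max(r,3)$, the set of $k$th powers is multiplicatively closed and omits
$2$, $3$, $4$. It is recognizable in linear time by guessing the root.
\end{proof}

\begin{corollary}\label{cor:undecidable}
No algorithm distinguishes the two-variable identities with spectrum $\{1\}$
from those whose spectrum contains all large integers. No algorithm
distinguishes the weak associative laws with no admissible order from those for
which all large orders are admissible.
\end{corollary}

\begin{proof}
Given a Turing machine, let $A$ be the set of $n\ge 5$ such that it halts on the
empty tape within $n$ steps. Then $A$ is empty or consists of all integers from
some point on. It is recognizable in time $Cn$, with $C$ and $b$ computable from
the Turing machine.

Our constructions for $A\cup\{1\}$ and $A$ are effective. The threshold in Lemma
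\ref{lem:complete} is an absolute constant, and the other requirements on $n_0$
are explicit inequalities. The elements of $A$ below $n_0$ can be listed. The
rigid loops and the words needed for them are found by search, and all other
words were given explicitly. Either algorithm would therefore solve the halting
problem.
\end{proof}

\begin{corollary}
Some weak associative law implies associativity in finite loops but not in all
loops.
\end{corollary}

\begin{proof}
Otherwise we could decide whether a law has an admissible order by searching
simultaneously for a proof of associativity and for a finite nonassociative
model.
\end{proof}

The identities constructed here are very long, and they do not help to determine
the spectrum of a given short identity. We also leave the following questions
open.

\begin{problem}
Does Theorem \ref{thm:spectrum}(i) hold with $O(n^2)$ in place of $o(n^2)$? Does
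it hold for identities of the form $w(x,y)=x$?
\end{problem}

\begin{problem}
Which sets occur as the admissible orders of Jordan loops satisfying one
additional identity?
\end{problem}

\end{document}
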